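\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\us}{\underline{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{LAN property for ergodic diffusions with jumps of arbitrary activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
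We prove the local asymptotic normality (LAN) property, jointly in the drift, jump and diffusion parameters, for a multidimensional ergodic diffusion with jumps observed at $n$ times with step $\Delta_n$. The jumps may depend on the state and have infinite variation and heavy tails. The sampling scheme only has to satisfy $\Delta_n\to0$ and $n\Delta_n\to\infty$, and Lipschitz regularity in the state variable suffices. When the diffusion coefficient is known, neither ellipticity nor continuity of the coefficients is needed. The main tool is an asymptotically sharp bound on the Hellinger distance between transition kernels with different diffusion matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be an $\R^d$-valued solution of the stochastic differential equation
\begin{equation}\label{sde}
dX_t=b(\theta,X_t)dt+\sigma(\beta,X_t)dB_t+\int_E c(X_{t-},z)\big(N(dt,dz)-\one_{E_0}(z)\nu(dz)dt\big).
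\end{equation}
Here $B$ is a Brownian motion, $(E,\nu)$ is a $\sigma$-finite measure space, $E_0\subset E$ carries the small jumps, and $N$ is a point process with intensity
$$
\rho\big(\theta,X_{t-},c(X_{t-},z)\big)\,\nu(dz)dt .
$$
Thus $\theta$ acts on the drift and on the law of the jumps, and $\beta$ acts on the diffusion coefficient. The parameters range over neighbourhoods of their true values $\theta_0\in\R^p$ and $\beta_0\in\R^{p'}$. We normalize $\rho(\theta_0,\cdot,\cdot)=1$, so that $N$ is a Poisson random measure when $\theta=\theta_0$. The law of $X_0$ is arbitrary but does not depend on the parameters. The data are $X^n=(X_{t_0},\dots,X_{t_n})$, where $t_k=k\Delta_n$, $\Delta_n\le1$, and
\begin{equation}\label{scheme}
\Delta_n\to0,\qquad T_n:=n\Delta_n\to\infty .
\end{equation}

Our purpose is to establish the LAN property of this experiment. For elliptic ergodic diffusions without jumps, Gobet \cite{G02} proved it under \eqref{scheme} alone, with rate $\sqrt{T_n}$ for the drift and $\sqrt n$ for the diffusion coefficient. His proof combines Malliavin calculus with two-sided Gaussian bounds on the transition density, and such bounds fail in the presence of jumps.

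Kohatsu-Higa, Nualart and Tran \cite{KNT} overcame this difficulty by conditioning on the jumps. They obtained the LAN property for a drift parameter when $\nu$ is finite with moments of all orders, the diffusion is uniformly elliptic, and the coefficients satisfy further smoothness and non-degeneracy conditions. They left open the cases of a general L\'evy measure, of heavy tails and of a degenerate diffusion. Particular models with unknown diffusion and intensity parameters are treated in \cite{KNT14,T15}. Becheri, Drost and Werker \cite{BDW} allow a state-dependent intensity, assuming $n\Delta_n^2\to0$. For jumps of infinite activity, Gloter, Loukianova and Mai \cite{GLM} construct efficient drift estimators under conditions linking $n$ and $\Delta_n$.

For the joint problem, Jakobsen and S{\o}rensen \cite[Section 4]{JaS} conjectured that the model is LAN under suitable regularity conditions, with rates $\sqrt{T_n}$ for $\theta$ and $\sqrt n$ for $\beta$ and a block diagonal information matrix. The strongest result in this direction that we know of is due to Ogihara and Uehara \cite{OU}. They assume additive compound Poisson jumps with a regular density and moments of all orders, coefficients of class $C^4$, and a balance condition which implies $n\Delta_n^2\to0$.

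We remove these restrictions. Theorem \ref{main} gives the joint LAN property under \eqref{scheme} alone, for Lipschitz coefficients and state-dependent jumps of any activity. Theorem \ref{drift} shows that, if $\beta$ is known, the coefficients may be merely measurable and $\sigma$ may be degenerate. The second theorem contains the main result of \cite{KNT}, and the first contains the jump-diffusion theorem of \cite{OU}.

The two parameters are handled by different arguments. For $\beta$, the laws of the continuous paths are mutually singular, and we work with one transition at a time, in the spirit of the $L^2$-regularity approach of \cite{JP82,OU}. The new ingredient is Proposition \ref{key}, which bounds the Hellinger distance between two transition kernels with the exact Gaussian constant. Its error term is proportional to the size of the perturbation and vanishes with the time step. This is why no relation between $n$ and $\Delta_n$ is required. The proof uses It\^o's formula and energy estimates for the backward equation, with no Malliavin calculus and no density bounds. It borrows the interpolation proof of the reverse Poincar\'e inequality (see \cite{BGL}) and the dynamic dual formula for the Hellinger distance (see \cite{LuS,BE}). For L\'evy processes, A\"it-Sahalia and Jacod \cite{AJ} had shown that jumps do not affect the limiting information on the volatility.

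For $\theta$, we approximate the score of the continuous observation by a function of $X^n$ and apply the principle of Le Cam and Yang \cite{LY} on the preservation of LAN. This route is taken in \cite{BDW}. It is also taken by Ning \cite{Ning} and Ning and Shimizu \cite{NS} for the CIR and CKLS diffusions, where exact conditional centering removes the sampling condition. We use the same centering. To apply it to a general equation, we use the fact, going back to Kunita and Watanabe \cite{KW}, that the martingales associated with test functions generate all the scores.

Section 2 contains the hypotheses, the two theorems and some examples. Section 3 states the auxiliary results, and Section 4 derives the theorems from them. The auxiliary results are proved in Section 5.

We write $^*$ for the transpose, $|\cdot|$ for the Euclidean and Frobenius norms, $A:G=\tr(A^*G)$, and $\jp x=1+|x|$. The $L^r$ norm of a random variable is $\|\cdot\|_r$. The Hellinger distance is defined by $H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. The letter $C$ denotes constants that do not depend on $n$, on time or on the state.

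\section{Assumptions and main results}

All coefficients are measurable. Put $a=\sigma\sigma^*$ and $K(x,D)=\nu\{z:c(x,z)\in D\setminus\{0\}\}$. The jumps of $X$ then have kernel $\rho(\theta,x,y)K(x,dy)$, and the generator of \eqref{sde} is
$$
b\cdot\nabla f+\tfrac12a:\nabla^2f+\int_E\Big\{\rho(\theta,x,c)\big(f(x+c)-f(x)\big)-\one_{E_0}(z)\,c\cdot\nabla f(x)\Big\}\nu(dz),\qquad c=c(x,z).
$$
A solution of \eqref{sde} is a law on the Skorokhod space under which the canonical process is a semimartingale with the corresponding characteristics. It is denoted by $\P^{\theta,\beta}$, or by $\P_x^{\theta,\beta}$ if $X_0=x$. We abbreviate $\P=\P^{\theta_0,\beta_0}$. The matrix $a^+$ is the Moore--Penrose inverse of $a$.

\begin{list}{}{\leftmargin=1.2cm\labelwidth=1cm\itemsep=6pt}
\item[\bf(A1)] For all parameters and initial laws, \eqref{sde} has a unique solution, and $x\mapsto\P_x^{\theta,\beta}$ is measurable. The functions $b(\theta_0,\cdot)$ and $\sigma(\beta_0,\cdot)$ are locally bounded. There is a function $\zeta:E\to[0,\infty)$ such that
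$$
|c(x,z)|\le\zeta(z)\jp x,\qquad \int_E(1\wedge\zeta^2)\,d\nu<\infty,\qquad E_0=\{\zeta\le1\}.
$$
\item[\bf(A2)] There are a probability measure $\pi$ and a function $V\ge1$ with $\pi(V)<\infty$ such that, for every measurable $g$ with $|g|\le V$,
$$
\frac1T\int_0^Tg(X_s)ds\overset{\P}{\longrightarrow}\pi(g)\qquad\text{as }T\to\infty .
$$
\item[\bf(A3)] For all $\theta,\beta,x$, the vector $e=b(\theta,x)-b(\theta_0,x)$ lies in the range of $a(\beta,x)$, and
$$
e^*a^+(\beta,x)e+\int\big(\sqrt{\rho(\theta,x,y)}-1\big)^2K(x,dy)\le C|\theta-\theta_0|^2V(x).
$$
For every $x$, the maps $\theta\mapsto b(\theta,x)$ and $\theta\mapsto\sqrt{\rho(\theta,x,\cdot)}-1\in L^2(K(x,\cdot))$ are differentiable at $\theta_0$, with measurable derivatives $\dot b(x)$ and $\frac12\dot\rho(x,\cdot)$.
\end{list}

The next two hypotheses are needed only when $\beta$ is unknown.

\begin{list}{}{\leftmargin=1.2cm\labelwidth=1cm\itemsep=6pt}
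\item[\bf(A4)] There are $\kappa,L>0$ such that, for all $\beta,x,y$ and all $z\in E_0$, we have $a(\beta,x)\ge\kappa\,\mathrm I_d$, $|\sigma(\beta,0)|\le L$, and
$$
|b(\theta_0,x)-b(\theta_0,y)|+|\sigma(\beta,x)-\sigma(\beta,y)|\le L|x-y|,\qquad |c(x,z)-c(y,z)|\le L\zeta(z)|x-y|.
$$
\item[\bf(A5)] For some $m\ge0$, we have $V(x)=\jp x^m$ and $\int_{E\setminus E_0}\zeta^md\nu<\infty$. For every $x$, the map $\beta\mapsto a(\beta,x)$ is differentiable at $\beta_0$, with partial derivatives $\dot a_i(x)$. For some $\gamma\in(0,\frac12]$, we have $\|a(\beta,\cdot)-a(\beta_0,\cdot)\|\le C|\beta-\beta_0|$, where
$$
\|A\|=\sup_x\frac{|A(x)|}{\jp x^{m/2}}+\sup_{x\ne y}\frac{|A(x)-A(y)|}{(|x-y|/\jp x)^\gamma(\jp x+\jp y)^{m/2}} .
$$
\end{list}

\noindent{\bf Interpretation of the hypotheses.}
For $c(x,z)=z$ and $\zeta(z)=|z|$, the condition on $\nu$ in {\bf(A1)} says only that $\nu$ is a L\'evy measure. No continuity is required of the large jumps. In particular, when $\nu$ is finite we may take $E_0=\emptyset$, and $c$ only has to be measurable with linear growth.

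Hypothesis {\bf(A3)} is a dominated form of differentiability in quadratic mean. It involves no regularity in $x$, and $\nu$ may have atoms.

The exponent $m$ in {\bf(A5)} measures the growth of the derivatives with respect to the parameters, and it is the only order of moments that we use. If $|A|+|\nabla A|\le C\jp x^k$ with $k\geq0$, then $\|A\|<\infty$ for every $m>2k$ and $\gamma$ small enough. If $A$ is constant, $m=0$ is allowed.

With $a=a(\beta_0,\cdot)$, define
\begin{align*}
\Gamma_1&=\int\Big\{\dot b^*a^+\dot b(x)+\int\dot\rho\dot\rho^*(x,y)K(x,dy)\Big\}\pi(dx),\\
(\Gamma_2)_{ij}&=\frac12\int\tr\big(a^{-1}\dot a_i\,a^{-1}\dot a_j\big)(x)\,\pi(dx).
\end{align*}
Let $\G_n=\sigma(X^n)$. We denote by $\frac{d\Q}{d\P}\big|_{\G_n}$ the density of the absolutely continuous part of the restriction of $\Q$ to $\G_n$.

\begin{theorem}\label{main}
Assume \eqref{scheme} and {\bf(A1)}--{\bf(A5)}, and let $\Gamma=\diag(\Gamma_1,\Gamma_2)$. There are $\G_n$-measurable random vectors $S_n$, converging in law under $\P$ to $\mathcal N(0,\Gamma)$, with the following property. For all $(u,h)\in\R^p\times\R^{p'}$, setting $\theta_n=\theta_0+u/\sqrt{T_n}$ and $\beta_n=\beta_0+h/\sqrt n$,
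$$
\log\frac{d\P^{\theta_n,\beta_n}}{d\P}\Big|_{\G_n}=(u,h)\cdot S_n-\frac12u^*\Gamma_1u-\frac12h^*\Gamma_2h+o_\P(1).
$$
\end{theorem}

\begin{theorem}\label{drift}
Suppose that $\beta=\beta_0$ is known, and assume only \eqref{scheme} and {\bf(A1)}--{\bf(A3)}. There are $\G_n$-measurable random vectors $S_n$, converging in law under $\P$ to $\mathcal N(0,\Gamma_1)$, such that for all $u\in\R^p$,
$$
\log\frac{d\P^{\theta_n,\beta_0}}{d\P}\Big|_{\G_n}=u\cdot S_n-\frac12u^*\Gamma_1u+o_\P(1).
$$
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.2]{KNT} imply {\bf(A1)}--{\bf(A3)}, with $\rho=1$ and $V$ a power of $\jp x$, once the compensator of the large jumps is moved into the drift. Their conditions (A3), (A7) and (A8), the finiteness of $\nu$ and the smoothness in $x$ are therefore unnecessary.

The model of \cite{OU} corresponds to $c(x,z)=z$, $E_0=\emptyset$ and $\rho=f_\theta/f_{\theta_0}$, where $f_\theta$ is the L\'evy density. Their hypotheses imply {\bf(A1)}--{\bf(A5)} for large $m$. Theorem \ref{main} also proves the statement conjectured in \cite{JaS}, with {\bf(A1)}--{\bf(A5)} as the regularity conditions.
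\end{remark}

\begin{remark}
When $\Gamma$ is invertible, the convolution and minimax theorems (see \cite{Haj}) identify $\Gamma^{-1}$ as the optimal asymptotic covariance. We do not construct estimators here.
\end{remark}

\begin{remark}
Some condition like {\bf(A3)} is unavoidable. Suppose that the laws of $(X_t)_{t\le1}$ under $\theta\ne\theta_0$ and under $\theta_0$ are mutually singular. By martingale convergence, their restrictions to a fine dyadic grid are almost singular. Hence LAN at rate $\sqrt{T_n}$ fails for some scheme satisfying \eqref{scheme}. Parameters of this kind, such as the scale of a stable component, have other rates (see \cite{AJ}) and are not covered. Nor do we treat an unknown $\beta$ when $\sigma$ is degenerate.
\end{remark}

\begin{example}
The three equations below are linear, with a stable drift matrix and transition laws having a non-degenerate Gaussian component. Their transition laws therefore converge in total variation to the invariant law, which gives {\bf(A2)}. In each of them, $Z$ is a L\'evy process without Gaussian part, and $\beta>0$.

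1) \emph{Infinite variation.} Let $dX_t=-\theta_1X_tdt+\beta dB_t+dZ_t$, where $\theta_1,\theta_2>0$ and $Z$ is symmetric with L\'evy density $e^{-\theta_2|z|}|z|^{-1-\alpha}$, for a known $\alpha\in(0,2)$. Theorem \ref{main} applies with $m=2$ and $\dot\rho=(0,-|y|)$. With $s^2=\int z^2\nu(dz)$, we get
$$
\Gamma=\diag\Big(\frac{\beta^2+s^2}{2\theta_1\beta^2},\ s^2,\ \frac2{\beta^2}\Big).
$$

2) \emph{Heavy tails.} Let $dX_t=(\theta-X_t)dt+\beta dB_t+dZ_t$, where $Z$ has a known law with $\E\log(1+|Z_1|)<\infty$. For instance, $Z$ may be a Cauchy process. Theorem \ref{main} applies with $m=0$, and $\Gamma=\diag(\beta^{-2},2\beta^{-2})$.

3) \emph{Degenerate diffusion.} Let $dX^1_t=X^2_tdt$ and $dX^2_t=-(\theta_1X^1_t+\theta_2X^2_t)dt+dB_t+dZ_t$, where $\theta_1,\theta_2>0$ and $Z$ has a known law with $\E Z_1^2<\infty$. Theorem \ref{drift} applies, and $\Gamma_1=\int xx^*\pi(dx)$.
\end{example}

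\section{Preliminaries}

This section collects the tools used in Section 4. Their proofs are in the Appendix.

Let $P^\beta_t$ and $L^\beta$ be the semigroup and the generator of $X$ under $\P^{\theta_0,\beta}$. Under this law, let $X^c$ be the continuous martingale part of $X$ and $\mu$ its jump measure. The compensator of $\mu$ is $\bar\mu(ds,dy)=K(X_{s-},dy)ds$. We set $\tilde\mu=\mu-\bar\mu$ and write $*$ for integration with respect to these measures. For a pair $\phi=(v,\ell)$ of functions $v:\R^d\to\R^d$ and $\ell:\R^d\times\R^d\to\R$, put
$$
\cQ_\beta(\phi)(x)=v^*a(\beta,\cdot)v(x)+\int\ell(x,y)^2K(x,dy),\qquad M(\phi)_t=\int_0^tv(X_s)\cdot dX_s^c+\ell*\tilde\mu_t ,
$$
where $\ell$ is evaluated at $(X_{s-},y)$. The bracket of $M(\phi)$ is $\int_0^t\cQ_\beta(\phi)(X_s)ds$. For $f\in C_c^\infty$, let $\phi_f=(\nabla f(x),f(x+y)-f(x))$. It\^o's formula gives
$$
M(\phi_f)_t=f(X_t)-f(X_0)-\int_0^tL^\beta f(X_s)ds .
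$$
We call $\phi$ \emph{elementary} if it is a finite sum of pairs $\varphi(x)\phi_f$ with $\varphi,f\in C_c^\infty$.

Under {\bf(A4)}, we use the inequality of Araki and Yamagami \cite{AY}, which states that
$$
\big\|(S^*S)^{1/2}-(S'^*S')^{1/2}\big\|_{HS}\le\sqrt2\,\|S-S'\|_{HS}
$$
for Hilbert--Schmidt operators $S,S'$. Applied to the operators $\xi\mapsto(\sigma_\omega(x)^*\xi)_\omega$, it gives the following fact:
\begin{equation}\label{root}
\text{an average of matrices $\sigma_\omega\sigma_\omega^*$, with each $\sigma_\omega$ $L$-Lipschitz, has a $\sqrt2L$-Lipschitz square root.}
\end{equation}
We may thus represent $X$ under $\P^{\theta_0,\beta}$ with diffusion coefficient $a^{1/2}$ and the $d$-dimensional Brownian motion $B=\int a^{-1/2}(X)dX^c$.

Given $\beta$, put
$$
A=a(\beta,\cdot)-a(\beta_0,\cdot),\qquad a_\tau=a(\beta_0,\cdot)+\tau A,\qquad\tau\in[0,1].
$$
Let $S_t^\tau$ be the semigroup of the equation without large jumps,
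\begin{equation}\label{Y}
dY^\tau_t=b(\theta_0,Y^\tau_t)dt+a_\tau^{1/2}(Y^\tau_t)dB_t+\int_{E_0}c(Y^\tau_{t-},z)\big(N(dt,dz)-\nu(dz)dt\big),\qquad Y_0^\tau=x,
\end{equation}
where $N$ is Poisson. Under {\bf(A5)}, we write $V_R=V\one_{\{\jp x>R\}}$.

\begin{lemma}\label{basic}
Assume {\bf(A1)}, and let $0<t\le1$.
\begin{itemize}
\item[(i)] For $f\in C_c^\infty$, the functions $L^{\beta}f$ and $\cQ_{\beta}(\phi_f)$ are bounded, and $\E_x^{\theta_0,\beta}|f(X_t)-f(x)|^2\le Ct$. This holds for $\beta=\beta_0$, and uniformly in $\beta$ under {\bf(A4)}.
\item[(ii)] Under {\bf(A4)}, uniformly in $\beta$ and $\tau$, and for every $r\ge0$,
$$
\E\sup_{s\le t}|Y^\tau_s-x|^2\le Ct\jp x^2,\qquad \E\jp{Y^\tau_t}^r\le C_r\jp x^r.
$$
Moreover, $t^{-1/2}(Y^\tau_t-x-a_\tau^{1/2}(x)B_t)\to0$ in probability as $t\to0$, uniformly in $\beta$, $\tau$ and bounded $x$. With $\tau=0$, the same convergence holds for $X$ under $\P_x^{\theta_0,\beta_0}$.
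\item[(iii)] Under {\bf(A4)} and {\bf(A5)}, $P_t^\beta V_R\le CV_{R/2}+C_R\sqrt t$, with $C$ independent of $R$.
\end{itemize}
\end{lemma}

For a symmetric matrix $\Lambda$, put $\eta(\Lambda,\xi)=\frac12(\xi^*\Lambda\xi-\tr\Lambda)$. If $\xi$ is standard Gaussian, this variable is centered with variance $\frac12|\Lambda|^2$. The following estimate is the core of the paper.

\begin{proposition}\label{key}
Assume {\bf(A1)}, {\bf(A4)} and {\bf(A5)}. For $x\in\R^d$ and $0<t\le1$, set
$$
\Lambda_\tau=a_\tau^{-1/2}Aa_\tau^{-1/2}(x),\qquad \varepsilon=\|A\|\,\jp x^{m/2}\big(1\wedge t\jp x^2\big)^{\gamma/2}.
$$
There is a constant $C$, independent of $\beta$, $x$ and $t$, such that
\begin{equation}\label{hell}
2H\big(P_t^{\beta_0}(x,\cdot),P_t^\beta(x,\cdot)\big)\le\frac1{\sqrt2}\sup_{\tau}|\Lambda_\tau|+C\varepsilon
\end{equation}
and, for every $f\in C_b^\infty$,
\begin{equation}\label{weak}
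\Big|P_t^\beta f(x)-P_t^{\beta_0}f(x)-\int_0^1\E\big[f(Y_t^\tau)\,\eta(\Lambda_\tau,B_t/\sqrt t)\big]d\tau\Big|\le C\varepsilon\|f\|_\infty .
\end{equation}
\end{proposition}

We also need a discrete ergodic theorem that does not use moment bounds uniform in time.

\begin{lemma}\label{erg}
Assume {\bf(A1)}, {\bf(A2)}, {\bf(A4)} and {\bf(A5)}. Then
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{n\to\infty}\E\Big[1\wedge\frac1n\sum_{k<n}V_R(X_{t_k})\Big]=0 .
\end{equation}
If $|g_n|\le CV$ and $g_n$ converges locally uniformly to a continuous function $g$, then $\frac1n\sum_{k<n}g_n(X_{t_k})\to\pi(g)$ in $\P$-probability. Moreover, $n^{-2}\sum_{k<n}V^2(X_{t_k})\to0$ in $\P$-probability.
\end{lemma}

The next three lemmas concern the parameter $\theta$. The last one is a form of the preservation principle of \cite{LY}; compare \cite[Lemma 4.1]{Ning}.

\begin{lemma}\label{girs}
Assume {\bf(A1)} and {\bf(A3)}, and suppose that $\int_0^tV(X_s)ds<\infty$ for all $t$, $\P^{\theta_0,\beta}$-a.s. Let $Z$ be the Dol\'eans exponential, under $\P^{\theta_0,\beta}$, of $M(v,\rho(\theta,\cdot,\cdot)-1)$, where $v=a^+(\beta,\cdot)(b(\theta,\cdot)-b(\theta_0,\cdot))$. Then $\P^{\theta,\beta}\ge Z_T\cdot\P^{\theta_0,\beta}$ on $\sigma(X_s,s\le T)$, for every $T$.
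\end{lemma}

\begin{lemma}\label{dense}
Under {\bf(A1)}, the elementary pairs are dense in the Hilbert space of pairs $\phi$ with squared norm $\pi(\cQ_{\beta_0}(\phi))<\infty$.
\end{lemma}

For a doubly indexed family, we write $\xi_{n,j}\approx0$ under $\P_n$ if $\lim_j\limsup_n\P_n(|\xi_{n,j}|>\epsilon)=0$ for all $\epsilon>0$.

\begin{lemma}\label{transfer}
Let $\P_n,\Q_n$ be probability measures and $Z_n\ge0$ random variables with $\Q_n\ge Z_n\cdot\P_n$ on $\G_n$. Suppose that, under $\P_n$, $Z_n$ converges in law to a positive variable with mean one, and that $\log Z_n-\xi_{n,j}\approx0$ for some $\G_n$-measurable $\xi_{n,j}$. Then
$$
\log\frac{d\Q_n}{d\P_n}\Big|_{\G_n}-\log Z_n\to0\quad\text{in $\P_n$-probability}.
$$
\end{lemma}

Finally, we recall two classical results.

\emph{Lenglart's inequality} \cite[I.3.30]{JS}. Let $\xi$ be the value at time $T$ of an adapted increasing process, or of the square of a locally square integrable martingale, started from $0$. Let $\bar\xi$ be the value at time $T$ of its compensator. Then $\P(\xi>\epsilon)\le\delta/\epsilon+\P(\bar\xi\ge\delta)$ for all $\epsilon,\delta>0$.

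\emph{The martingale central limit theorem} \cite[Chapter 5, \S5]{LS}. Let $M^n$ be locally square integrable martingales started from $0$. Suppose that their brackets at time $T_n$ converge in probability to a constant $s^2$. Suppose also that, for each $\epsilon>0$, the compensator of $\sum_{t\le\cdot}|\Delta M^n_t|^2\one_{\{|\Delta M_t^n|>\epsilon\}}$ at time $T_n$ converges in probability to $0$ (the Lindeberg condition). Then $M^n_{T_n}$ converges in law to $\mathcal N(0,s^2)$.

\section{Proof of Theorems \ref{main} and \ref{drift}}

We prove both theorems at once. For Theorem \ref{drift}, take $\beta_n=\beta_0$ and omit everything that involves $h$, including Subsection \ref{sub:beta}. We write $T=T_n$, $\Delta=\Delta_n$, $\F_k=\sigma(X_s,s\le t_k)$, and $\us=t_k$ for $s\in[t_k,t_{k+1})$. Sums over $k$ run from $0$ to $n-1$.

\subsection{Expansion of the log-likelihood ratio}

Fix $(u,h)$, and let $\P_n=\P^{\theta_0,\beta_n}$ and $\Q_n=\P^{\theta_n,\beta_n}$. With $a=a(\beta_0,\cdot)$, put
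$$
\phi^u=(a^+\dot bu,\ \dot\rho\cdot u),\qquad \Lambda=a^{-1/2}\Big(\sum_ih_i\dot a_i\Big)a^{-1/2},\qquad I=\tfrac12|\Lambda|^2 .
$$
By {\bf(A3)}, $\cQ_{\beta_0}(\phi^u)\le CV$. By {\bf(A5)}, the functions $\sqrt n\,(a(\beta_n,\cdot)-a)$ are equicontinuous on compact sets, so they converge locally uniformly to $\sum_ih_i\dot a_i$. Hence $\Lambda$ is continuous, and $I\le CV$. Note that $\pi(\cQ_{\beta_0}(\phi^u))=u^*\Gamma_1u$ and $\pi(I)=h^*\Gamma_2h$. Under $\P$, define
$$
\Xi_n(u)=\frac{M(\phi^u)_T}{\sqrt T},\qquad \Xi'_n(h)=\frac1{\sqrt n}\sum_k\eta_k,\qquad \eta_k=\eta\Big(\Lambda(X_{t_k}),\frac{B_{t_{k+1}}-B_{t_k}}{\sqrt\Delta}\Big).
$$
We shall prove the following three statements.

\begin{lemma}\label{clt}
Under $\P$, $\Xi_n(u)+\Xi_n'(h)$ converges in law to $\mathcal N(0,u^*\Gamma_1u+h^*\Gamma_2h)$.
\end{lemma}

\begin{lemma}\label{lanbeta}
$\log\frac{d\P_n}{d\P}\big|_{\G_n}=\Xi_n'(h)-\frac12h^*\Gamma_2h+o_\P(1)$.
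\end{lemma}

\begin{lemma}\label{lantheta}
$\log\frac{d\Q_n}{d\P_n}\big|_{\G_n}=\Xi_n(u)-\frac12u^*\Gamma_1u+o_\P(1)$.
\end{lemma}

They imply the theorems. Indeed, with $\P$-probability tending to one the first likelihood ratio is positive, and then $\log\frac{d\Q_n}{d\P}\big|_{\G_n}$ is the sum of the two logarithms. The variable $\Xi_n(u)+\Xi'_n(h)$ is linear in $(u,h)$. To obtain an observable central sequence, define the $i$th coordinate of $S_n$ as $\frac12\Gamma_{ii}$ plus the log-likelihood ratio at the $i$th basis vector, and as $0$ if that ratio vanishes. Then $(u,h)\cdot S_n=\Xi_n(u)+\Xi'_n(h)+o_\P(1)$.

We shall use the following remark. Suppose that the convergence in {\bf(A2)} holds with $T=T_n$ under a sequence of laws. Then, under the same laws,
\begin{equation}\label{seq}
\frac1T\int_0^Tg_n(X_s)ds\to\pi(g)\ \text{ in probability, whenever $|g_n|\le CV$ and $g_n\to g$ pointwise.}
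\end{equation}
To see this, bound $|g_n-g|$ for $n\geq j$ by $\sup_{i\ge j}|g_i-g|$, whose $\pi$-integral tends to $0$ as $j\to\infty$.

\subsection{Main contributions}

\begin{proof}[Proof of Lemma \ref{clt}]
Put $U_s=\Delta^{-1/2}\Lambda(X_{\us})(B_s-B_{\us})$. By It\^o's formula, $\Xi'_n(h)=T^{-1/2}\int_0^TU_s\cdot dB_s$.

Given $\F_k$, both $\Delta^{-1}\int_{t_k}^{t_{k+1}}|U_s|^2ds$ and $\eta_k^2$ have mean $I(X_{t_k})$ and second moment at most $CV^2(X_{t_k})$. Lemma \ref{erg} and Lenglart's inequality give, in probability,
\begin{equation}\label{eta}
\frac1T\int_0^T|U_s|^2ds\to h^*\Gamma_2h,\qquad \frac1n\sum_k\eta_k^2\to h^*\Gamma_2h,\qquad \frac1{n^2}\sum_k\eta_k^4\to0 .
\end{equation}
By {\bf(A2)}, the bracket of $T^{-1/2}M(\phi^u)$ at time $T$ tends to $u^*\Gamma_1u$. The Lindeberg condition follows from \eqref{seq}, applied to
$$
g_n(x)=\int(\dot\rho\cdot u)^2\one_{\{|\dot\rho\cdot u|>\epsilon\sqrt T\}}K(x,dy).
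$$

It remains to show that the cross bracket $T^{-1}\int_0^Tg(X_s)\cdot U_sds$ tends to zero, where $g=a^{-1/2}\dot bu$. Let $\tilde g\in C_c^\infty(\R^d;\R^d)$. The variable $T^{-1}\int_0^T\tilde g(X_{\us})\cdot U_sds$ is an average of $n$ martingale differences with bounded variances, so it tends to $0$. By Lemma \ref{basic}(i) and {\bf(A2)},
$$
\frac1T\int_0^T|g(X_s)-\tilde g(X_{\us})|^2ds\to\pi(|g-\tilde g|^2),
$$
and this limit can be made arbitrarily small. The Cauchy--Schwarz inequality and \eqref{eta} finish the proof.
\end{proof}

\subsection{Negligible contributions: the diffusion parameter}\label{sub:beta}

\begin{proof}[Proof of Lemma \ref{lanbeta}]
Let $p_n(x,\cdot)$ and $q_n(x,\cdot)$ be jointly measurable densities of $P_\Delta^{\beta_0}(x,\cdot)$ and $P_\Delta^{\beta_n}(x,\cdot)$ with respect to their sum. Let $H_n(x)$ be the Hellinger distance between these two measures. With $\xi=B_\Delta/\sqrt\Delta$, put
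$$
W_n=2\sqrt n\big(\sqrt{q_n/p_n}-1\big)\one_{\{p_n>0\}},\qquad e_n(x)=\E_x\big|W_n(x,X_\Delta)-\eta(\Lambda(x),\xi)\big|^2 .
$$
We have $\E_xW_n=-\sqrt nH_n^2(x)$ and $\E_xW_n^2\le4nH_n^2(x)$. By \eqref{hell}, $nH_n^2+e_n\le CV$. We claim that
\begin{equation}\label{dqm}
e_n\to0\quad\text{and}\quad4nH_n^2\to I\qquad\text{locally uniformly.}
\end{equation}

Let $x_n\to x$ and start the process at $x_n$. Write $W=W_n(x_n,X_\Delta)$ and $\eta=\eta(\Lambda(x),\xi)$. By \eqref{hell},
\begin{equation}\label{upper}
\limsup_n\E W^2\le\limsup_n4nH_n^2(x_n)\le I(x)=\E\eta^2 .
\end{equation}
For $\chi\in C_c^\infty$, let $\chi_n(y)=\chi((y-x_n)/\sqrt\Delta)$. Since $2\sqrt p(\sqrt q-\sqrt p)=q-p-(\sqrt q-\sqrt p)^2$,
$$
\E[W\chi_n(X_\Delta)]=\sqrt n\,\big(P_\Delta^{\beta_n}-P_\Delta^{\beta_0}\big)\chi_n(x_n)+O(n^{-1/2}).
$$
By \eqref{weak} and Lemma \ref{basic}(ii), the right side tends to $\E[\eta\,\chi(a^{1/2}(x)\xi)]$. Lemma \ref{basic}(ii) also shows that $\chi_n(X_\Delta)-\chi(a^{1/2}(x)\xi)\to0$ in $L^2$.

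The variables $\chi(a^{1/2}(x)\xi)$ are dense among the square integrable functions of $\xi$, and $W$ is bounded in $L^2$. Hence $\E[W\eta]\to\E\eta^2$. Together with \eqref{upper}, this gives $\E|W-\eta|^2\to0$, and then $4nH_n^2(x_n)\to I(x)$. Since $\Lambda$ is continuous, \eqref{dqm} follows.

Now write $W_k=W_n(X_{t_k},X_{t_{k+1}})$. By \eqref{dqm} and Lemma \ref{erg}, in probability,
$$
\frac1n\sum_k\E\big[(W_k-\eta_k)^2|\F_k\big]\to0,\qquad \frac1{\sqrt n}\sum_k\E[W_k|\F_k]\to-\frac14h^*\Gamma_2h .
$$
Lenglart's inequality and \eqref{eta} then give
$$
\frac1{\sqrt n}\sum_kW_k=\Xi_n'(h)-\frac14h^*\Gamma_2h+o_\P(1),\qquad\frac1n\sum_kW_k^2\to h^*\Gamma_2h,\qquad\max_k\frac{|W_k|}{\sqrt n}\to0 .
$$
By the Markov property, the log-likelihood ratio equals
$$
2\sum_k\log\Big(1+\frac{W_k}{2\sqrt n}\Big)=\frac1{\sqrt n}\sum_kW_k-\frac1{4n}\sum_kW_k^2+o_\P(1),
$$
which proves the lemma.
\end{proof}

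By Lemmas \ref{clt} and \ref{lanbeta} and Le Cam's first lemma, the restrictions of $\P_n$ and $\P$ to $\G_n$ are mutually contiguous. A diagonal argument shows that, for $\G_n$-measurable variables, the relation $\xi_{n,j}\approx0$ holds under $\P_n$ if and only if it holds under $\P$. Contiguity says nothing directly about the continuous path, so the next lemma needs a proof.

\begin{lemma}\label{ergn}
Property \eqref{seq} holds under $\P_n$.
\end{lemma}

\begin{proof}
It suffices to treat a fixed $g$ with $|g|\le V$. Put $\bar P^\beta=\Delta^{-1}\int_0^\Delta P_s^\beta ds$.

Suppose first that $g$ is bounded. Under $\P^{\theta_0,\beta}$, the difference
$$
\frac1T\int_0^Tg(X_s)ds-\frac1n\sum_k\bar P^\beta g(X_{t_k})
$$
is centered with variance at most $\|g\|_\infty^2/n$. So $\frac1n\sum_k\bar P^{\beta_0}g(X_{t_k})\to\pi(g)$ under $\P$. By \eqref{hell}, $|\bar P^{\beta_n}g-\bar P^{\beta_0}g|\le C\|g\|_\infty\sqrt{V/n}$. Hence, by Lemma \ref{erg}, $\frac1n\sum_k\bar P^{\beta_n}g(X_{t_k})\to\pi(g)$ under $\P$, and also under $\P_n$ by contiguity. The variance bound with $\beta=\beta_n$ now gives the result for $g$.

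For general $g$, it remains to show that $T^{-1}\int_0^TV_j(X_s)ds\approx0$ under $\P_n$. By Lemma \ref{basic}(iii), the compensator of this sum along the grid is at most
$$
\frac Cn\sum_kV_{j/2}(X_{t_k})+C_j\sqrt\Delta .
$$
This bound is $\approx0$ under $\P$ by \eqref{tail}, hence also under $\P_n$. Lenglart's inequality completes the proof.
\end{proof}

\subsection{Negligible contributions: the drift and jump parameter}

\begin{proof}[Proof of Lemma \ref{lantheta}]
In both theorems, \eqref{seq} holds under $\P_n$. Also, $\int_0^tV(X_s)ds$ is $\P_n$-a.s.\ finite. This follows from {\bf(A2)} for Theorem \ref{drift}, and from the local boundedness of $V$ for Theorem \ref{main}.

\emph{Step 1: the continuous likelihood.} Put
$$
v_n=a^+(\beta_n,\cdot)\big(b(\theta_n,\cdot)-b(\theta_0,\cdot)\big),\qquad r_n=\sqrt{\rho(\theta_n,\cdot,\cdot)}-1,\qquad \phi_n=\sqrt T\,(v_n,2r_n).
$$
For every elementary $\phi$, including $\phi=0$, hypothesis {\bf(A3)} and Lemma \ref{basic}(i) give
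\begin{equation}\label{Qconv}
\cQ_{\beta_n}(\phi_n-\phi)\le C_\phi V,\qquad \cQ_{\beta_n}(\phi_n-\phi)\to\cQ_{\beta_0}(\phi^u-\phi)\quad\text{pointwise}.
\end{equation}
Since $\sqrt Tr_n(x,\cdot)$ converges in $L^2(K(x,\cdot))$, we have $T\int r_n^2\one_{\{|r_n|>\epsilon\}}K(x,dy)\to0$ for each $x$. By \eqref{seq},
\begin{equation}\label{lind}
r_n^2\one_{\{|r_n|>\epsilon\}}*\bar\mu_T\to0\quad\text{in $\P_n$-probability, for every }\epsilon>0 .
\end{equation}
By Lenglart's inequality, the largest value of $|r_n|$ at the jumps in $[0,T]$ therefore tends to $0$. The bracket of $r_n^2\one_{\{|r_n|\le\epsilon\}}*\tilde\mu$ at time $T$ is at most $\epsilon^2r_n^2*\bar\mu_T$, and $r_n^2*\bar\mu_T$ is tight. It follows that $r_n^2*\mu_T-r_n^2*\bar\mu_T\to0$.

Let $Z_n$ be the variable $Z_T$ of Lemma \ref{girs} for the parameters $(\theta_n,\beta_n)$. Using $\rho-1=2r_n+r_n^2$ in the Dol\'eans formula, we obtain
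\begin{align}
\log Z_n&=\frac{M(\phi_n)_T}{\sqrt T}-\frac12\int_0^Tv_n^*a(\beta_n,\cdot)v_n(X_s)ds-r_n^2*\bar\mu_T+2\big(\log(1+r_n)-r_n\big)*\mu_T\notag\\
&=\frac{M(\phi_n)_T}{\sqrt T}-\frac1{2T}\int_0^T\cQ_{\beta_n}(\phi_n)(X_s)ds+o_{\P_n}(1)\notag\\
&=\frac{M(\phi_n)_T}{\sqrt T}-\frac12u^*\Gamma_1u+o_{\P_n}(1).\label{cont}
\end{align}
By \eqref{lind} and the martingale central limit theorem, $Z_n$ converges in law under $\P_n$ to a lognormal variable with mean one.

\emph{Step 2: observable approximations.} For $\phi=\varphi\phi_f$, define
$$
\Sigma_n^\beta(\phi)=\frac1{\sqrt T}\sum_k\varphi(X_{t_k})\big(f(X_{t_{k+1}})-P_\Delta^\beta f(X_{t_k})\big).
$$
For an elementary pair, fix a representation and add the corresponding terms. Under $\P^{\theta_0,\beta}$, we have $M(\phi)=\int\varphi(X_{s-})dM(\phi_f)_s$ and
$$
f(X_{t_{k+1}})-P_\Delta^\beta f(X_{t_k})=M(\phi_f)_{t_{k+1}}-M(\phi_f)_{t_k}+R_k .
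$$
Here $R_k$ is the integral $\int_{t_k}^{t_{k+1}}L^\beta f(X_s)ds$ minus its conditional mean. The $R_k$ are thus martingale differences bounded by $C\Delta$. By Lemma \ref{basic}(i),
\begin{equation}\label{recover}
\E^{\theta_0,\beta}\Big|\Sigma_n^\beta(\phi)-\frac{M(\phi)_T}{\sqrt T}\Big|^2\le\frac CT\Big(n\Delta^2+\int_0^T\E^{\theta_0,\beta}|\varphi(X_s)-\varphi(X_{\us})|^2ds\Big)\le C\Delta .
\end{equation}

When $\beta_n\ne\beta_0$, Dynkin's formula and \eqref{hell} give, for $x$ in the support of $\varphi$,
$$
\big|(P_\Delta^{\beta_n}-P_\Delta^{\beta_0})f(x)\big|\le\int_0^\Delta\Big(\big|(P_s^{\beta_n}-P_s^{\beta_0})L^{\beta_0}f(x)\big|+\big\|(L^{\beta_n}-L^{\beta_0})f\big\|_\infty\Big)ds\le\frac{C\Delta}{\sqrt n}.
$$
Therefore
\begin{equation}\label{center}
\big|\Sigma_n^{\beta_n}(\phi)-\Sigma_n^{\beta_0}(\phi)\big|\le C\sqrt\Delta .
\end{equation}

\emph{Step 3: conclusion.} By Lemma \ref{dense}, choose elementary pairs $\phi^j$ with $\pi(\cQ_{\beta_0}(\phi^u-\phi^j))\to0$. By \eqref{Qconv}, \eqref{seq} and Lenglart's inequality, $T^{-1/2}M(\phi_n-\phi^j)_T\approx0$ under $\P_n$. With \eqref{cont} and \eqref{recover}, this gives
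$$
\log Z_n-\Sigma_n^{\beta_n}(\phi^j)+\tfrac12u^*\Gamma_1u\approx0\qquad\text{under }\P_n .
$$
By Lemmas \ref{girs} and \ref{transfer}, we may replace $Z_n$ by $\frac{d\Q_n}{d\P_n}\big|_{\G_n}$ in this relation. All its terms are then $\G_n$-measurable, so by contiguity it also holds under $\P$.

Finally, under $\P$, we have $\Sigma_n^{\beta_n}(\phi^j)-\Xi_n(u)\approx0$. This follows from \eqref{center}, from \eqref{recover} with $\beta=\beta_0$, and from Lenglart's inequality applied to $T^{-1/2}M(\phi^u-\phi^j)$. The lemma follows.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{basic}}

(i) Suppose that $f$ vanishes outside the ball of radius $R$. For $|x|\le2R+1$, the bounds follow from Taylor's formula and {\bf(A1)}. For $|x|>2R+1$, only the jumps that land in the ball contribute. They satisfy $|c(x,z)|\ge\jp x/2$, hence $\zeta(z)\ge\frac12$, and $\nu(\zeta\ge\frac12)<\infty$. The last assertion follows from the decomposition $f(X_t)-f(x)=M(\phi_f)_t+\int_0^tL^\beta f(X_s)ds$.

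(ii) By \eqref{root}, the coefficients of \eqref{Y} are Lipschitz with linear growth, uniformly in $\beta$ and $\tau$. Also, $\int_{E_0}\zeta^rd\nu<\infty$ for all $r\ge2$. The moment bounds thus follow from the Burkholder--Davis--Gundy and Gronwall inequalities.

For bounded $x$, the drift term and $\int_0^t(a_\tau^{1/2}(Y^\tau_s)-a_\tau^{1/2}(x))dB_s$ are $O(t)$ in $L^2$. The compensated jumps with $\zeta\le\delta$ have variance at most $Ct\int_{\{\zeta\le\delta\}}\zeta^2d\nu$. The jumps with $\zeta>\delta$ are absent with probability $1-O(t)$, and their compensator is $O(t)$. Let $t\to0$ and then $\delta\to0$. The statement for $X$ follows because $X=Y^0$ up to the first large jump.

(iii) Let $\lambda=\nu(E\setminus E_0)$. If $\lambda>0$, let $\Pi g(x)=\lambda^{-1}\int_{E\setminus E_0}g(x+c(x,z))\nu(dz)$. Conditioning on the large jumps gives
\begin{equation}\label{inter}
P_t^\beta=e^{-\lambda t}S^1_t+\sum_{j\ge1}e^{-\lambda t}\frac{(\lambda t)^j}{j!}R^1_{t,j},
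\end{equation}
where $R^\tau_{t,j}$ is the average of $S^\tau_{s_0}\Pi S^\tau_{s_1}\cdots\Pi S^\tau_{s_j}$ over the spacings $s_0,\dots,s_j$ of $j$ uniform points in $[0,t]$. The same formula holds for $P^{\beta_0}_t$ with $\tau=0$.

Since $\jp{x+c}\le(1+\zeta)\jp x$, we have $\Pi V\le CV$. By (ii), $S_s^\tau V\le CV$. So the series in \eqref{inter}, applied to $V$, is at most $CtV$, and $P_t^\beta V\le CV$. This settles the case $\jp x>R/2$. For $\jp x\le R/2$, use in addition
$$
S_t^1V_R(x)\le\|V(Y^1_t)\|_2\,\P\big(|Y^1_t-x|>R/2\big)^{1/2}\le C_R\sqrt t .\eqno\qed
$$

\subsection{Proof of Proposition \ref{key}}

Steps 1--5 concern equation \eqref{Y} with smooth coefficients. More precisely, we assume there that $b(\theta_0,\cdot)$, $a_0$ and $a_1$ belong to $C_b^\infty$, and that $c(\cdot,z)$ and each of its derivatives are bounded by a multiple of $\zeta(z)$ on $E_0$. Then $S_t^\tau$ preserves $C_b^\infty$, the backward equation holds classically, and the solution is differentiable in $x$ (see \cite[Chapters 3 and 4]{Ku}).

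This smoothness is used only to justify the computations. The constants depend only on $d,m,\gamma,\kappa$, on $\int_{E_0}\zeta^2d\nu$, and on the Lipschitz and linear growth constants of $b$, $a_\tau^{1/2}$ and $c/\zeta$. Step 6 removes the smoothness, and Step 7 restores the large jumps.

Fix $x,t,\tau$ and $f\in C_b^\infty$. Drop the index $\tau$ from $Y$ and $S$, write $\sigma=a_\tau^{1/2}$, and let $\mathcal L$ be the generator of $Y$. Put
$$
\psi_s=S_{t-s}f,\qquad w_s=\nabla\psi_s,\qquad G_s=\nabla^2\psi_s,\qquad\|f\|_*=\|f(Y_t)\|_2,\qquad \alpha=\|A\|\jp x^{m/2}.
$$
Applying It\^o's formula to $\psi_s(Y_s^{\tau'})$ gives
$$
S_t^{\tau'}f(x)-S_t^\tau f(x)=\frac{\tau'-\tau}2\int_0^t\E\big[(A:G_s)(Y_s^{\tau'})\big]ds .
$$
Letting $\tau'\to\tau$, we obtain
\begin{equation}\label{duh}
\partial_\tau S^\tau_tf(x)=\frac12\int_0^tk(s)ds,\qquad k(s):=\E\big[(A:G_s)(Y_s)\big].
\end{equation}
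For Brownian motion, the best bound on $\|G_s(Y_s)\|_2$ in terms of $\|f\|_*$ is of order $(t-s)^{-1}$, which is not integrable. So we must exploit the cancellations in \eqref{duh}.

\medskip
\emph{Step 1: an energy estimate.} Differentiating $\partial_s\psi+\mathcal L\psi=0$ in space gives $\partial_sw+\mathcal Lw=-F$, where
$$
F_s^i(y)=\partial_ib\cdot w_s(y)+\partial_i\sigma:(G_s\sigma)(y)+\int_{E_0}\partial_ic\cdot\big(w_s(y+c)-w_s(y)\big)\nu(dz)
$$
and $c=c(y,z)$. Put
$$
D_s(y)=|G_s\sigma(y)|^2+\int_{E_0}|w_s(y+c)-w_s(y)|^2\nu(dz),\qquad \Phi(s)^2=\E\big[(D_s+|w_s|^2)(Y_s)\big].
$$
By the Lipschitz bounds, ellipticity and the Cauchy--Schwarz inequality, $|F_s|^2+|G_s|^2\le C(D_s+|w_s|^2)$. In particular,
\begin{equation}\label{FG}
\|F_s(Y_s)\|_2+\|G_s(Y_s)\|_2\le C\Phi(s).
\end{equation}

Let $e(s)=\E|w_s(Y_s)|^2$. The Brownian part of the martingale $\psi_s(Y_s)$ is $\int\sigma w_s(Y_s)\cdot dB_s$, so
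\begin{equation}\label{var}
\kappa\int_0^te(s)ds\le\|f\|_*^2 .
\end{equation}
By It\^o's formula,
$$
e'(s)=\E\big[(D_s-2w_s\cdot F_s)(Y_s)\big]\ge\tfrac12\E D_s(Y_s)-Ce(s).
$$
Multiply by $t-s$ and integrate. Since $\int_0^t(t-s)e'(s)ds\le\int_0^te(s)ds$, we get
\begin{equation}\label{energy}
\int_0^t(t-s)\Phi(s)^2ds\le C\|f\|_*^2 .
\end{equation}

\medskip
\emph{Step 2: the oscillation of $k$.} Let $J_r$ be the derivative of $Y_r$ with respect to its starting point. Gronwall's inequality gives $\E|J_r-\mathrm I_d|^2\le Cr$ for $r\le1$, uniformly in the starting point.

For $g\in C_b^\infty$ and $0\le r\le\delta\le1$, we have $\nabla S_\delta g(y)=\E_y[J_r^*\nabla S_{\delta-r}g(Y_r)]$. Apply the Cauchy--Schwarz inequality, integrate in $r$, and use \eqref{var} with $(g,\delta,y)$ in place of $(f,t,x)$. This yields the reverse Poincar\'e inequality
\begin{equation}\label{rp}
|\nabla S_\delta g|^2\le C\delta^{-1}S_\delta(g^2).
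\end{equation}

Let $s<s'\le t$. The equation for $w$ gives $w_s=S_{s'-s}w_{s'}+\int_s^{s'}S_{r-s}F_r\,dr$. Differentiating in space,
$$
G_s(y)=\E_y\big[G_{s'}(Y_{s'-s})J_{s'-s}\big]+\int_s^{s'}\nabla S_{r-s}F_r(y)\,dr .
$$
By the bound on $J$ and \eqref{rp},
$$
|G_s-S_{s'-s}G_{s'}|\le C(s'-s)^{1/2}\big(S_{s'-s}|G_{s'}|^2\big)^{1/2}+C\int_s^{s'}(r-s)^{-1/2}\big(S_{r-s}|F_r|^2\big)^{1/2}dr .
$$
Evaluate this at $Y_s$ and take $L^2$ norms. By Minkowski's inequality and \eqref{FG},
\begin{equation}\label{comm}
\big\|(G_s-S_{s'-s}G_{s'})(Y_s)\big\|_2\le C(s'-s)^{1/2}\Phi(s')+C\int_s^{s'}\frac{\Phi(r)}{\sqrt{r-s}}dr .
\end{equation}

Next, Lemma \ref{basic}(ii) gives $\|A(Y_s)\|_2\le C\alpha$. Since $4\gamma\le2$, it also gives
\begin{equation}\label{Aosc}
\|A(Y_{s'})-A(Y_s)\|_2\le\|A\|\,\Big\|\Big(\frac{|Y_{s'}-Y_s|}{\jp{Y_s}}\Big)^\gamma\Big\|_4\big\|(\jp{Y_s}+\jp{Y_{s'}})^{m/2}\big\|_4\le C\alpha(s'-s)^{\gamma/2}.
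\end{equation}
By the Markov property,
$$
k(s')-k(s)=\E\big[(A(Y_{s'})-A(Y_s)):G_{s'}(Y_{s'})\big]+\E\big[A(Y_s):(S_{s'-s}G_{s'}-G_s)(Y_s)\big].
$$
Combining \eqref{FG}, \eqref{comm} and \eqref{Aosc}, we conclude that
\begin{equation}\label{osc}
|k(s')-k(s)|\le C\alpha\Big((s'-s)^{\gamma/2}\Phi(s')+\int_s^{s'}\frac{\Phi(r)}{\sqrt{r-s}}dr\Big).
\end{equation}

\medskip
\emph{Step 3: a change of time.} The map $\vartheta(s)=t-(t-s)^2/t$ is an increasing bijection of $[0,t]$, with $\vartheta(s)\ge s$ and $\vartheta'(s)=2(t-s)/t\le2$. Hence
$$
\int_0^tk(s)ds-\frac2t\int_0^t(t-s)k(s)ds=\int_0^t\big(k(\vartheta(s))-k(s)\big)\vartheta'(s)ds .
$$
We bound the right side by \eqref{osc}, with $s'=\vartheta(s)$. Put $l(r)=\sqrt{t(t-r)}\le1$. In the first term, substitute $r=\vartheta(s)$ and note that $r-s\le t-s=l(r)$. In the second term, for fixed $r$, the condition $s<r<\vartheta(s)$ implies $0<r-s<l(r)$. The integral of $\vartheta'(s)(r-s)^{-1/2}$ over these $s$ is thus at most $4l(r)^{1/2}\le4l(r)^{\gamma/2}$. The right side is therefore bounded in absolute value by
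$$
C\alpha\int_0^tl(r)^{\gamma/2}\Phi(r)dr\le C\alpha\,t^{\gamma/4}\Big(\int_0^t(t-r)^{\gamma/2-1}dr\Big)^{1/2}\|f\|_*\le C\alpha\,t^{\gamma/2}\|f\|_*,
$$
where we used \eqref{energy}. Since $\alpha t^{\gamma/2}\le\varepsilon$, we have shown that
\begin{equation}\label{weighted}
\Big|\partial_\tau S^\tau_tf(x)-\frac1t\int_0^t(t-s)k(s)ds\Big|\le C\varepsilon\|f\|_* .
\end{equation}

\medskip
\emph{Step 4: identification of the score.} Define
$$
\hat B_s=\int_0^s\sigma^{-1}(Y_r)dB_r,\qquad \hat\eta=\frac1t\int_0^t\big(\sigma^{-1}(Y_s)A(x)\hat B_s\big)\cdot dB_s .
$$
Apply the product rule first to the martingale $\psi_s(Y_s)$, and then to $w_s(Y_s)$, whose drift is $-F_s(Y_s)$ and whose Brownian integrand is $G_s\sigma(Y_s)$. This gives
\begin{align*}
t\,\E[f(Y_t)\hat\eta]&=\int_0^t\E\big[w_s(Y_s)\cdot A(x)\hat B_s\big]ds\\
&=\int_0^t(t-r)\,\E\big[A(x):G_r(Y_r)-F_r(Y_r)\cdot A(x)\hat B_r\big]dr .
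\end{align*}
By \eqref{FG}, \eqref{Aosc} and $\|\hat B_r\|_2\le C\sqrt r$, the last expectation differs from $k(r)$ by at most $C\alpha t^{\gamma/2}\Phi(r)$. By \eqref{energy}, $\int_0^t(t-r)\Phi(r)dr\le Ct\|f\|_*$. So \eqref{weighted} remains true when $\frac1t\int_0^t(t-s)k(s)ds$ is replaced by $\E[f(Y_t)\hat\eta]$.

Now $\eta(\Lambda_\tau,B_t/\sqrt t)=t^{-1}\int_0^t\Lambda_\tau B_s\cdot dB_s$ is obtained from $\hat\eta$ by freezing $\sigma^{-1}$ at $x$. The function $\sigma^{-1}$ is bounded and Lipschitz, so for $s\le t$,
$$
\|\sigma^{-1}(Y_s)-\sigma^{-1}(x)\|_4\le C\big(\E[1\wedge|Y_s-x|^2]\big)^{1/4}\le C\big(1\wedge t\jp x^2\big)^{1/4}.
$$
The It\^o isometry and the Burkholder--Davis--Gundy inequality give $\|\hat\eta-\eta(\Lambda_\tau,B_t/\sqrt t)\|_2\le C\varepsilon$. Altogether,
\begin{equation}\label{score}
\Big|\partial_\tau S^\tau_tf(x)-\E\big[f(Y^\tau_t)\,\eta(\Lambda_\tau,B_t/\sqrt t)\big]\Big|\le C\varepsilon\big(S_t^\tau f^2(x)\big)^{1/2}.
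\end{equation}
Integrating in $\tau$ proves \eqref{weak} for the pair $S^0_t,S^1_t$.

\medskip
\emph{Step 5: the Hellinger distance.} For probability measures $\mu_0,\mu_1$ on $\R^d$,
\begin{equation}\label{dual}
H^2(\mu_0,\mu_1)=\sup\Big\{\mu_1\Big(\frac f{1+f}\Big)-\mu_0(f):\ f\in C_b^\infty,\ \inf f>-1\Big\}.
\end{equation}
Indeed, if $p,q$ are densities of $\mu_0,\mu_1$, the integrand $qf/(1+f)-pf$ has supremum $(\sqrt q-\sqrt p)^2$ over $f>-1$. This value is approached monotonically by truncating $1+f=\sqrt{q/p}$ from above and below. Each truncated function can then be approximated boundedly, $(\mu_0+\mu_1)$-a.e., by admissible smooth functions.

Let $\mathcal K=2^{-1/2}\sup_\tau|\Lambda_\tau|+C\varepsilon$. By \eqref{score}, $|\partial_\tau S_t^\tau f(x)|\le\mathcal K(S^\tau_tf^2(x))^{1/2}$. For $f$ as in \eqref{dual}, put $f_\tau=f/(1+\tau f)$, so that $\partial_\tau f_\tau=-f_\tau^2$. Then
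$$
\frac d{d\tau}\big(S_t^\tau f_\tau(x)\big)\le\mathcal K\big(S_t^\tau f_\tau^2(x)\big)^{1/2}-S_t^\tau f_\tau^2(x)\le\frac{\mathcal K^2}4 .
$$
Integrating over $[0,1]$ and using \eqref{dual} proves \eqref{hell} for the pair $S^0_t,S^1_t$.

\medskip
\emph{Step 6: removal of the smoothness.} Let $\mathrm{pr}_j$ be the projection onto the ball of radius $j\ge1$. Replace each of $b(\theta_0,\cdot)$, $a_0$, $a_1$ and $c(\cdot,z)$ by its composition with $\mathrm{pr}_j$, convolved with a mollifier supported in the ball of radius $1/j$. The new coefficients are smooth in the above sense and converge locally uniformly.

The ellipticity, growth and Lipschitz constants stay bounded in $j$. For $a_\tau^{1/2}$, this follows from \eqref{root}. The norm $\|A\|$ is multiplied by at most a constant, because
$$
\jp{\mathrm{pr}_jx}\le\jp x,\qquad\frac{|\mathrm{pr}_jx-\mathrm{pr}_jy|}{\jp{\mathrm{pr}_jx}}\le4\,\frac{|x-y|}{\jp x},
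$$
and because $\jp x$ changes by a bounded factor under translations of length at most one.

By Gronwall's inequality, the corresponding solutions of \eqref{Y} converge in $L^2$. Inequality \eqref{weak} for $S^0_t,S^1_t$ passes to the limit. So does \eqref{hell}, since $H$ is weakly lower semicontinuous by \eqref{dual}.

\medskip
\emph{Step 7: the large jumps.} We now know that $H^2(S_s^0(y,\cdot),S_s^1(y,\cdot))\le C\|A\|^2V(y)$ for all $y$ and all $s\le1$. In the product $S^0_{s_0}\Pi\cdots\Pi S^0_{s_j}$, replace $S^0$ by $S^1$ one factor at a time. The function $H^2$ is jointly convex and does not increase under a Markov kernel. Also, $S_s^\tau V\le CV$ and $\Pi V\le CV$. So each replacement moves the law by at most $C^{j+1}\alpha$ in Hellinger distance, and
$$
H\big(R^0_{t,j}(x,\cdot),R^1_{t,j}(x,\cdot)\big)\le(j+1)C^{j+1}\alpha .
$$
By \eqref{inter} and convexity,
$$
H^2\big(P_t^{\beta_0}(x,\cdot),P_t^\beta(x,\cdot)\big)\le H^2\big(S^0_t(x,\cdot),S_t^1(x,\cdot)\big)+Ct\alpha^2 .
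$$
Since $|\mu_1(f)-\mu_0(f)|\le2\|f\|_\infty H(\mu_0,\mu_1)$, formula \eqref{inter} also gives
$$
\big|(P_t^\beta-P_t^{\beta_0})f(x)-(S_t^1-S_t^0)f(x)\big|\le Ct\alpha\|f\|_\infty .
$$
As $\alpha\sqrt t\le\varepsilon$, both \eqref{hell} and \eqref{weak} follow. \qed

\subsection{Proof of Lemma \ref{erg}}

Let $\Omega_k$ be the event that $|X_s-X_{t_k}|\le\jp{X_{t_k}}/2$ for all $s\in[t_k,t_{k+1}]$. By Lemma \ref{basic}(ii), $\P(\Omega_k^c|\F_k)\le(\lambda+C)\Delta\le\frac12$ for large $n$. Put
$$
y_k=\frac1nV_R(X_{t_k}),\qquad y_k'=y_k\wedge\Big(1-\sum_{i<k}y_i\Big)^+.
$$
The variable $y'_k$ is $\F_k$-measurable, and $\sum_ky'_k=1\wedge\sum_ky_k$. On $\Omega_k$, we have $V_R(X_{t_k})\le2^mV_{R/2}(X_s)$ for $s\in[t_k,t_{k+1}]$. Therefore
$$
\E\Big[1\wedge\sum_ky_k\Big]\le2\,\E\sum_ky_k'\one_{\Omega_k}\le2\,\E\Big[1\wedge\frac{2^m}T\int_0^TV_{R/2}(X_s)ds\Big].
$$
By {\bf(A2)}, the upper limit of the right side is at most $2^{m+1}\pi(V_{R/2})$. This proves \eqref{tail}.

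For $g_n=g\in C_c^\infty$, the second assertion follows from {\bf(A2)} and Lemma \ref{basic}(i). It extends to $g\in C_c$ by uniform approximation, and to the general case by a cutoff and \eqref{tail}.

Finally, $n^{-1}\max_kV(X_{t_k})\le R^m/n+\sum_ky_k$, so this maximum tends to $0$ in probability. Since $n^{-1}\sum_kV(X_{t_k})$ is tight, the last assertion follows. \qed

\subsection{Proof of Lemma \ref{girs}}

By {\bf(A3)}, the process $\int_0^tv^*av(X_s)ds+(\sqrt\rho-1)^2*\bar\mu_t$ is finite. Hence $M(v,\rho-1)$ is a well-defined local martingale \cite[II.1.33]{JS}. Its jumps are at least $-1$, so $Z\ge0$.

Let $\tau_j\uparrow\infty$ be bounded stopping times such that $Z^{\tau_j}$ is a martingale. By Girsanov's theorem \cite[III.3.24]{JS}, under $Z_{\tau_j}\cdot\P^{\theta_0,\beta}$ the process $X$ has, up to time $\tau_j$, the characteristics of \eqref{sde} with parameters $(\theta,\beta)$. On an enlarged space, continue it after $\tau_j$ with the law $\P^{\theta,\beta}_{X_{\tau_j}}$. The resulting process solves \eqref{sde}, so its law is $\P^{\theta,\beta}$ by {\bf(A1)}. Thus, for $D\in\sigma(X_s,s\le T)$,
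$$
\P^{\theta,\beta}(D)\ge\E^{\theta_0,\beta}\big[Z_{\tau_j}\one_{D\cap\{\tau_j>T\}}\big]=\E^{\theta_0,\beta}\big[Z_T\one_{D\cap\{\tau_j>T\}}\big].
$$
Let $j\to\infty$. \qed

\subsection{Proof of Lemma \ref{dense}}

Let $(v,\ell)$ be orthogonal to all elementary pairs. Since $\varphi$ is arbitrary, for each $f\in C_c^\infty$ we have
$$
v^*a\nabla f(x)+\int\ell(x,y)\big(f(x+y)-f(x)\big)K(x,dy)=0\qquad\text{for $\pi$-a.e. }x .
$$
When $\ell(x,\cdot)\in L^2(K(x,\cdot))$, the left side is continuous in $f$ for the $C^1$ norm, because $\int(1\wedge|y|^2)K(x,dy)<\infty$. By separability, the exceptional set can therefore be chosen independently of $f$.

Fix $x$ outside this set. Taking $f$ supported away from $x$ shows that $\ell(x,\cdot)=0$ $K(x,\cdot)$-a.e. Taking $f$ arbitrary then shows that $av(x)=0$. Hence $(v,\ell)$ has norm zero. \qed

\subsection{Proof of Lemma \ref{transfer}}

Expectations are taken under $\P_n$. We have $\E Z_n\le1$, and the limit law has mean one. Hence $\E Z_n\to1$ and $(Z_n)$ is uniformly integrable.

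Let $\bar Z_n=\frac{d\Q_n}{d\P_n}\big|_{\G_n}$. Then $\bar Z_n\ge\E[Z_n|\G_n]$ and $\E\bar Z_n\le1$, so $\bar Z_n-\E[Z_n|\G_n]\to0$ in $L^1$. For every $R>0$ and every $j$, the variable $R\wedge e^{\xi_{n,j}}$ is $\G_n$-measurable. Therefore
$$
\E\big|Z_n-\E[Z_n|\G_n]\big|\le2\,\E\big|Z_n-R\wedge e^{\xi_{n,j}}\big|\le2\,\E(Z_n-R)^++2R\,\E\big[1\wedge|\log Z_n-\xi_{n,j}|\big].
$$
Let $n\to\infty$, then $j\to\infty$, and then $R\to\infty$. We obtain $\bar Z_n-Z_n\to0$ in $L^1$. Since the limit of $Z_n$ is positive, we may take logarithms. \qed

\end{document}
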